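# A Gibbs phase rule decides the continuity of quantum maximum-entropy inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum-entropy state with given expected values can depend discontinuously on those values. Spectral criteria for this were known only for two observables. We solve the problem for any number of observables in any finite dimension. The inference is continuous at a point exactly when the associated ground-state degeneracy obeys the Gibbs phase rule, or equivalently, when higher-order perturbation theory creates no new effective Hamiltonian. It follows that continuity never depends on the prior state, which answers a question of Weis. We also determine all discontinuities of inference from the two-body marginals of three qubits.

## 1. Introduction

Let $\mathcal S$ be the real span of the identity and $r$ Hermitian $d\times d$ matrices, with $\dim\mathcal S=r+1$. Let $\pi$ be the orthogonal projection onto $\mathcal S$ for the inner product $\langle A,B\rangle=\operatorname{tr}AB$. Thus $\pi(\rho)$ records the expected values of the observables in the state $\rho$. Write $\mathcal D$ for the set of density matrices, and put
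$$L=\pi(\mathcal D),\qquad F(\alpha)=\{\rho\in\mathcal D:\pi(\rho)=\alpha\}.$$

For Hermitian $T$, let $\rho_T(\alpha)$ minimize $\langle T,\rho\rangle-S(\rho)$ on $F(\alpha)$, where $S$ is the von Neumann entropy. Then $\rho^*=\rho_0$ is the maximum-entropy inference, and $\rho_{-\log\tau}$ is the inference with prior state $\tau>0$.

### Previous results

Weis and Knauf [WK] discovered that $\rho^*$ can be discontinuous. Weis [W1] showed that continuity at $\alpha$ is equivalent to openness of $\pi|_{\mathcal D}$ at $\rho^*(\alpha)$. He asked whether continuity depends on the prior [W1, Remark 5.9].

The case $r=2$ is understood. Weis [W2] proved that continuity is equivalent to strong continuity of the inverse numerical range map. He deduced independence of the prior and, using [LLS], a criterion in terms of eigenvalue functions. Spitkovsky and Weis [SW] gave a direct proof of that criterion. The case $r\ge3$ is left open in [W2].

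For $r\ge3$ the known conditions are one-sided.

- Chen et al. [C] gave a necessary condition and a different sufficient condition for discontinuity. They proposed that discontinuities correspond to level crossings which expected values cannot detect.
- Rodman, Spitkovsky, Szkoła and Weis [RSSW] showed that lower semicontinuity of the dimension of faces of $L$ is necessary for continuity. They also proved continuity at simplicial points and inside facets.
- Weis [W3] proved openness for $*$-subalgebras.

For three qubits, [C] and [RSSW] found discontinuities of GHZ type.

### New results

Fix $\alpha\in L$. Let $V$ be the range of $\rho^*(\alpha)$, let $P$ be its projection, and put $m=\dim V$. Let $G$ be the smallest face of $L$ containing $\alpha$, and put
$$f=\dim G,\qquad \mathcal S_V=P\mathcal SP.$$
Operators on $V$ are extended by zero on $V^\perp$.

Write $P_H$ for the ground-space projection of $H$. For $0<\varepsilon<1$, the semialgebraic set
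$$\Sigma_\varepsilon=\{H\in\mathcal S:\|P_H-P\|<\varepsilon\}$$
consists of Hamiltonians with an exactly $m$-fold degenerate ground space near $V$. Define
$$\kappa=\lim_{\varepsilon\downarrow0}\operatorname{codim}_{\mathcal S}\Sigma_\varepsilon,\qquad \operatorname{codim}\emptyset=\infty .$$
This is the number of parameters that must be tuned to produce the degeneracy. The Gibbs phase rule predicts that an $f$-dimensional face of coexisting states occurs in codimension $f$.

For a Hermitian operator $K$ on $V$, write $H_n\rightsquigarrow K$ if $e^{-H_n}\to e^{-K}\oplus0$. Call $K$ an *effective Hamiltonian* on $V$ if this holds for some sequence $H_n\in\mathcal S$.

**Theorem 1.** Always $\kappa\ge f$, and the following are equivalent.

1. $\rho^*$ is continuous at $\alpha$.
2. The phase rule holds: $\kappa=f$.
3. Every effective Hamiltonian on $V$ lies in $\mathcal S_V$.
4. $\operatorname{rank}\rho^*(\beta)\ge m$ for all $\beta\in L$ near $\alpha$.
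5. $\rho_T$ is continuous at $\alpha$ for some $T$.
6. $\rho_T$ is continuous at $\alpha$ for every $T$.
7. $\pi:\mathcal D\to L$ is open at every point of $F(\alpha)$.

**Corollary.**

(a) The set of discontinuities is the same for all priors. It is a union of relative interiors of faces of $L$, and it is semialgebraic of dimension at most $r-2$.

(b) $\rho^*$ is discontinuous at $\alpha$ if and only if some sequence of ground spaces of Hamiltonians in $\mathcal S$ converges to a proper subspace of $V$ that supports a state of $F(\alpha)$.

Part (b) is an exact form of the level-crossing picture in [C]. On exposed faces, the criterion becomes a finite computation at a single Hamiltonian.

**Theorem 2.** Suppose $V=\ker H_0$ with $0\le H_0\in\mathcal S$. Then $\rho^*$ is continuous at $\alpha$ if and only if, for every $A\in\mathcal S$ with $PAP=0$, there is an analytic path $H(t)=H_0+tA+O(t^2)$ in $\mathcal S$ with $\dim\ker H(t)=m$ for small $t$. The obstruction is an explicit power series. It vanishes identically if its terms of degree at most $(d-m+1)^{f+2}$ vanish.

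**Theorem 3.** Let $\mathcal S$ be the space of two-local Hamiltonians on three qubits, so that $\alpha$ represents the two-body marginals. Then $\rho^*$ is continuous at $\alpha$ if and only if $F(\alpha)$ is a single state or
$$\bigl(\operatorname{rank}\rho^*(\alpha),\ \dim F(\alpha)\bigr)\in\{(4,1),\ (5,2),\ (6,6),\ (6,12),\ (8,27)\}.$$

Continuity always comes with a rate. Let $\ell\le d-m$ be the length of a shortest chain $\mathbb C^d=V_0\supset\dots\supset V_\ell=V$ in which each $V_j$ is the kernel in $V_{j-1}$ of a positive semidefinite element of $\mathcal S_{V_{j-1}}$. Proper exposed faces have $\ell=1$.

**Theorem 4.** If $\rho^*$ is continuous at $\alpha$, then $\|\rho^*(\beta)-\rho^*(\alpha)\|=O(\|\beta-\alpha\|^{2^{-\ell}})$.

Finally we determine how far the main theorem of [W2] extends. On the Hilbert–Schmidt unit sphere of $\mathbb C^{d\times k}$, define $\Phi_k(Y)=\pi(YY^*)\in L$. This is the joint numerical range map of the observables tensored with $I_k$.

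**Theorem 5.** If $r\le2k$, then $\rho^*$ is continuous at $\alpha$ if and only if $\Phi_k$ is open at every point of $\Phi_k^{-1}(\alpha)$. For every $k$, this equivalence can fail when $r=2k+1$.

The theorem of [W2] is the case $k=1$.

## 2. Effective Hamiltonians

We write $|\cdot|$ for the Hilbert–Schmidt norm and $\operatorname{ri}$ for relative interior. Let $\Pi$ be the orthogonal projection of $\operatorname{Herm}(V)$ onto $\mathcal S_V$. Its kernel is
$$N_V=\operatorname{Herm}(V)\cap\mathcal S^\perp .$$
We use basic dimension theory of semialgebraic sets and the following standard facts (see [Wi, W1, RSSW]).

**(F1)** The states with $\pi(\rho)\in G$ are exactly those supported in $V$. All points of $\operatorname{ri}G$ have the same $V$. Moreover $\dim\mathcal S_V=f+1$ and $\dim F(\alpha)=\dim N_V$.

**(F2)** $\rho_T(\alpha)$ is the unique state in $F(\alpha)$ of the form $e^{-K}\oplus0$ with $K\in PTP+\mathcal S_V$. On $\operatorname{ri}L$ we have $V=\mathbb C^d$, and $\rho_T$ is continuous there.

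**(F3)** $\rho_T\bigl((1-t)\alpha+t\pi(I/d)\bigr)\to\rho_T(\alpha)$ as $t\downarrow0$. Indeed, $(1-t)\rho_T(\alpha)+tI/d$ is a competitor, so every limit point minimizes on $F(\alpha)$.

**(F4)** If $V\subsetneq V'$, some nonzero positive semidefinite element of $\mathcal S_{V'}$ vanishes on $V$. Indeed, $G$ is a proper face of the image of the states on $V'$, and a supporting hyperplane at $\alpha$ gives the element.

We use the Schur-complement form of degenerate perturbation theory. Decompose a Hermitian $H$ along $V\oplus V^\perp$. If its lower block $C$ is positive definite, put
$$H=\begin{pmatrix}PHP&B^*\\B&C\end{pmatrix},\qquad X=C^{-1}B,\qquad \operatorname{Sch}(H)=PHP-B^*C^{-1}B.$$
Let $Jv=(v,-Xv)$ for $v\in V$. Then $\operatorname{Sch}(H)=J^*HJ$ and $\ker H=J\ker\operatorname{Sch}(H)$. The derivative of $\operatorname{Sch}$ at $H$ is $A\mapsto J^*AJ$. Also
$$H=M^*(\operatorname{Sch}(H)\oplus C)M,\qquad M=\begin{pmatrix}I&0\\X&I\end{pmatrix}.\tag{2.1}$$

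**Lemma 1.**

(a) If $H_n\rightsquigarrow K$ and $T_n\to T$, then $H_n+T_n\rightsquigarrow K+PTP$.

(b) $H_n\rightsquigarrow K$ if and only if $C_n>0$ eventually, $C_n^{-1}\to0$, $X_n\to0$ and $\operatorname{Sch}(H_n)\to K$.

*Proof.* By functional calculus, $H_n\rightsquigarrow K$ means that the $H_n$ are uniformly bounded below and
$$R_n=(H_n+c)^{-1}\to R=(K+c)^{-1}\oplus0.$$
Here $c$ may be any constant making $H_n+c$ and $K+c$ uniformly positive. For large $c$,
$$(H_n+T_n+c)^{-1}=\sum_{j\ge0}(-R_nT_n)^jR_n\ \longrightarrow\ (K+PTP+c)^{-1}\oplus0,$$
because $R=PRP$. This proves (a).

The relation $\rightsquigarrow$ is preserved by congruence with matrices $M_n\to I$. Indeed, the inverse of $M_n^*(H_n+c)M_n$ tends to $R$, and (a) lets us subtract $cM_n^*M_n$. With (2.1), this proves the "if" part of (b).

Conversely, let $H_n\rightsquigarrow K$. Let $K_n',C_n',X_n'$ be the Schur complement, lower block and matrix $X$ of $H_n+c$. Then
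$$R_n=\begin{pmatrix}K_n'^{-1}&-K_n'^{-1}X_n'^*\\-X_n'K_n'^{-1}&C_n'^{-1}+X_n'K_n'^{-1}X_n'^*\end{pmatrix}.$$
Hence $K_n'\to K+c$, $X_n'\to0$ and $C_n'^{-1}\to0$. So $C_n=C_n'-c$ is eventually positive, $C_n^{-1}\to0$, and $X_n=(I+cC_n^{-1})X_n'\to0$. Congruence now gives $\operatorname{Sch}(H_n)\oplus C_n\rightsquigarrow K$, so $\operatorname{Sch}(H_n)\to K$. ∎

Let $K_\alpha=-\log\rho^*(\alpha)\in\mathcal S_V$, with the logarithm taken on $V$. By (F2) and (F3), $K_\alpha$ is effective. By Lemma 1(a), every element of $\mathcal S_V$ is effective, and in particular $0$ is.

**Lemma 2.** Suppose $\rho_T$ is discontinuous at $\alpha$, and put $\sigma=\rho_T(\alpha)$. Let $\beta_n\in\operatorname{ri}L$ satisfy $\rho_T(\beta_n)\to\sigma$. For every sufficiently small $\delta>0$ there are $\gamma_n\to\alpha$ in $\operatorname{ri}L$ such that, for large $n$,
$$|\rho_T(\beta)-\sigma|\le\delta\ \text{ on the segment }[\beta_n,\gamma_n],\qquad |\rho_T(\gamma_n)-\sigma|=\delta.$$
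Every limit of values of $\rho_T$ on these segments, as $n\to\infty$, is a state of $F(\alpha)$ with range $V$.

*Proof.* By (F3), the discontinuity is witnessed by a sequence $\beta_n'\to\alpha$ in $\operatorname{ri}L$. Let $\gamma_n$ be the first point of $[\beta_n,\beta_n']$ at which the distance to $\sigma$ reaches $\delta$. For the last assertion, take $\delta$ below the smallest positive eigenvalue of $\sigma$. ∎

Fix a subspace $\mathcal E\subset\mathcal S$ containing $I$ such that $E\mapsto PEP$ is an isomorphism from $\mathcal E$ onto $\mathcal S_V$. The next lemma tunes Hamiltonians within $\mathcal E$ so that their ground states have expected values near $\alpha$.

**Lemma 3.** Let $H_n\in\mathcal S$ and $H_n\rightsquigarrow K$. Along a subsequence, there are $E_n\to E$ in $\mathcal E$ and states $\rho_n$ such that
$$H_n+E_n\ge0,\qquad (H_n+E_n)\rho_n=0,\qquad \pi(\rho_n)\to\alpha.$$

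*Proof.* Put $\sigma=\rho^*(\alpha)$. Minimize $\langle E,\sigma\rangle$ over $E\in\mathcal E$ subject to $H_n+E\ge0$. A fixed multiple $cI$ is strictly feasible for all $n$.

The feasible $E$ with $\langle E,\sigma\rangle\le c$ are bounded uniformly for large $n$. To see this, note that they satisfy $J_n^*EJ_n\ge-\operatorname{Sch}(H_n)$. An unbounded sequence would therefore have a normalized limit $E'\ne0$ in $\mathcal E$ with $PE'P\ge0$ and $\langle E',\sigma\rangle\le0$. This forces $PE'P=0$, hence $E'=0$, a contradiction.

So minimizers $E_n$ exist and are bounded. Semidefinite programming duality gives $\rho_n\ge0$ with $(H_n+E_n)\rho_n=0$ and $\rho_n-\sigma\perp\mathcal E$. Since $I\in\mathcal E$, each $\rho_n$ is a state.

Pass to a subsequence with $E_n\to E$ and $\rho_n\to\rho$. The identity $\rho_n=e^{-H_n-E_n}\rho_n$ and Lemma 1(a) show that $\rho$ is supported in $V$. Since $\rho-\sigma\perp\mathcal E$, it follows that $\rho-\sigma\perp\mathcal S$. Thus $\pi(\rho)=\alpha$. ∎

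## 3. Proof of Theorem 1

All assertions are immediate if $V=\mathbb C^d$, so assume otherwise.

### 3.1. Equivalence of all conditions except (2)

Trivially (6)⇒(1)⇒(5).

**(5)⇒(3).** Let $\rho_T$ be continuous at $\alpha$, and let $H_n\rightsquigarrow K$ with $H_n\in\mathcal S$. Apply (F2) with $T+K$ in place of $T$. It gives $A\in\mathcal S$ with
$$\omega=e^{-K-PTP-PAP}\oplus0\in F(\alpha).$$
By Lemma 1(a), the states $\omega_n$ proportional to $e^{-T-H_n-A}$ converge to $\omega$. By (F2), $\omega_n=\rho_T(\pi\omega_n)$. Continuity gives $\omega=\rho_T(\alpha)$, so $K\in\mathcal S_V$.

**(3)⇒(6).** Suppose $\rho_T$ is discontinuous at $\alpha$. By (F3) and Lemma 2, along a subsequence,
$$\rho_T(\gamma_n)=e^{-T-H_n}\to e^{-K}\oplus0\in F(\alpha)\setminus\{\rho_T(\alpha)\},\qquad H_n\in\mathcal S.$$
Then $H_n\rightsquigarrow K-PTP$, and $K-PTP\notin\mathcal S_V$ by (F2).

**(6)⇒(7).** Openness at $\omega\in F(\alpha)$ means that $\operatorname{dist}(\omega,F(\beta))\to0$ as $\beta\to\alpha$. If $\omega$ has range $V$, then $\omega=\rho_T(\alpha)$ for $T=(-\log\omega|_V)\oplus0$, so (6) gives this property. Such states are dense in $F(\alpha)$, and the property passes to limits.

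**(7)⇒(4).** For $\beta$ near $\alpha$, the set $F(\beta)$ contains a state near $\rho^*(\alpha)$, hence of rank at least $m$. By (F1), $\rho^*(\beta)$ has maximal rank in $F(\beta)$.

**(4)⇒(3).** Let $H_n\rightsquigarrow K$ with $H_n\in\mathcal S$, and apply Lemma 3. Every state in $F(\pi\rho_n)$ has zero energy for $H_n+E_n\ge0$. So (4) gives $\dim\ker(H_n+E_n)\ge m$ for large $n$. Hence the limit
$$\lim e^{-H_n-E_n}=e^{-K-PEP}\oplus0$$
has the eigenvalue $1$ with multiplicity at least $m$. Therefore $K=-PEP\in\mathcal S_V$. The argument also shows that, along the subsequence,
$$P_{H_n+E_n}\to P.\tag{3.1}$$

### 3.2. The inequality $\kappa\ge f$, and (4)⇒(2)

Let $\Sigma^0_\varepsilon$ be the set of $H\in\Sigma_\varepsilon$ with ground energy zero. Then $\dim\Sigma_\varepsilon=\dim\Sigma_\varepsilon^0+1$ whenever these sets are nonempty.

**Lemma 4.** For small $\varepsilon$, we have $\dim\Sigma^0_\varepsilon\le\dim\mathcal S-\dim\mathcal S_V$. If equality holds, then the $H\in\Sigma_\varepsilon^0$ with $\dim\mathcal S_{\ker H}=\dim\mathcal S_V$ already form a set of this dimension.

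*Proof.* Take a smooth submanifold of $\Sigma^0_\varepsilon$ of top dimension. On it $P_H$ is smooth. Differentiating $HP_H=0$ shows that every tangent vector $A$ at $H$ satisfies $P_HAP_H=0$. At each of its points, therefore,
$$\dim\Sigma^0_\varepsilon\le\dim\mathcal S-\dim\mathcal S_{\ker H}\le\dim\mathcal S-\dim\mathcal S_V.$$
The second inequality is lower semicontinuity of the rank of the compression map. ∎

Thus $\kappa\ge f$, and (2) is equivalent to
$$\dim\Sigma_\varepsilon^0\ge\dim\mathcal S-\dim\mathcal S_V\quad\text{for all }\varepsilon.\tag{3.2}$$

Assume (4), fix $\varepsilon$, and choose $H_n\rightsquigarrow0$ in $\mathcal S$. For some $n$, the set $\Sigma^0_\varepsilon+\mathcal E$ contains the ball in $\mathcal S$ of radius $1/n$ about $H_n$. Otherwise there would be $H_n'\rightsquigarrow0$ outside this set, contradicting (3.1). Since $\dim\mathcal E=\dim\mathcal S_V$, we obtain (3.2).

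### 3.3. The phase rule implies continuity

Condition (2) supplies one large family of degenerate Hamiltonians, whereas continuity concerns every approach to $\alpha$. We connect the two by analytic continuation.

**The obstruction.** Put $b=|K_\alpha|+1$ and
$$\Omega_\eta=\{H\in\mathcal S:\ C>0,\ \|C^{-1}\|<\eta,\ \|X\|<\eta,\ |\operatorname{Sch}(H)|<b\}.$$
Consider $H\in\Omega_\eta$ and $E\in\mathcal E$ with $|PEP|\le2b$. Lemma 1 and compactness show that the lower block of $H+E$ is positive for small $\eta$. They also show that, uniformly as $\eta\to0$,
$$X(H+E)\to0,\qquad \operatorname{Sch}(H+E)-\operatorname{Sch}(H)-PEP\to0.$$
Recall that the derivative of $\operatorname{Sch}$ is $A\mapsto J^*AJ$. It follows that for small $\eta$ the map
$$PEP\longmapsto PEP-\Pi\operatorname{Sch}(H+E)$$
is a $\frac12$-contraction of the closed ball of radius $2b$ in $\mathcal S_V$ into its interior.

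Fix such an $\eta$ and write $\Omega=\Omega_\eta$. The fixed point gives a unique $E(H)$ in this ball with $\Pi\operatorname{Sch}(H+E(H))=0$. By the implicit function theorem, $E(H)$ is real analytic on $\Omega$. Moreover,
$$\mathcal Y=\{H\in\Omega:\Pi\operatorname{Sch}(H)=0\}$$
is a manifold of codimension $f+1$. Define the real analytic function
$$\Delta:\Omega\to N_V,\qquad \Delta(H)=\operatorname{Sch}(H+E(H)).$$
Since $E(H)$ is bounded, Lemma 1 gives
$$H_n\in\Omega,\quad H_n\rightsquigarrow K\quad\Longrightarrow\quad\Delta(H_n)\to K-\Pi K.\tag{3.3}$$
Let $\Omega^0$ be the interior of the zero set of $\Delta$. By analyticity, $\Omega^0$ is a union of connected components of $\Omega$.

**(2)⇒(1).** For large $n$, choose a submanifold $\mathcal M_n\subset\Sigma^0_{1/n}$ of codimension $f+1$ in $\mathcal S$, and a point $H_n\in\mathcal M_n$. The kernel of each element of $\mathcal M_n$ is a graph over $V$. Hence $C>0$ and $\operatorname{Sch}=0$ on $\mathcal M_n$, and $X_n\to0$. Multiply $\mathcal M_n$ and $H_n$ by large positive numbers so that $C_n^{-1}\to0$. Then $H_n\rightsquigarrow0$, and $H_n\in\Omega$ for large $n$.

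Near $H_n$, the manifold $\mathcal M_n$ lies in $\mathcal Y$ and has the same dimension. So the two coincide there. For $H$ near $H_n$, the point $H+E(H)$ lies in $\mathcal Y$ and is near $H_n$, because $E(H_n)=0$. Therefore $\Delta(H)=0$. This shows $H_n\in\Omega^0$.

Choose $E_\alpha\in\mathcal E$ with $PE_\alpha P=K_\alpha$. Choose $c_n\to0$ so that $e^{-H_n-E_\alpha-c_n}$ has trace one. This state equals $\rho^*(\beta_n)$ for some $\beta_n\in\operatorname{ri}L$, and it tends to $\rho^*(\alpha)$. By Lemma 1, the segment from $H_n$ to $H_n+E_\alpha+c_n$ lies in $\Omega$ for large $n$. Hence
$$-\log\rho^*(\beta_n)\in\Omega^0.$$

Suppose $\rho^*$ is discontinuous at $\alpha$. Apply Lemma 2 to these $\beta_n$. Take $\delta$ so small that every state of $F(\alpha)$ within $\delta$ of $\rho^*(\alpha)$ has the form $e^{-K}\oplus0$ with $|K|<b$.

For large $n$, the whole path $-\log\rho^*(\beta)$, $\beta\in[\beta_n,\gamma_n]$, lies in $\Omega$. Indeed, any sequence of points on these paths has a subsequence with $\rightsquigarrow$-limit $K$ satisfying $|K|<b$, and Lemma 1(b) applies. Each path starts in $\Omega^0$, so it ends there.

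Along a subsequence, $-\log\rho^*(\gamma_n)\rightsquigarrow K$, where $e^{-K}\oplus0\in F(\alpha)$ differs from $\rho^*(\alpha)$. But (3.3) gives $K\in\mathcal S_V$, contradicting (F2). Theorem 1 is proved. ∎

### 3.4. Proof of the Corollary

(a) Independence of the prior is (5)⇔(6). Condition (3) depends only on $V$, hence only on $G$.

The rank of $\rho^*(\beta)$ is the maximal rank in $F(\beta)$, so it is a semialgebraic function. By (4), the set of discontinuities is semialgebraic. The rank equals $d$ on $\operatorname{ri}L$. Its restriction to the $(r-1)$-dimensional relative boundary is locally constant outside a set of dimension at most $r-2$. Condition (4) holds outside that set.

(b) If $\rho^*$ is discontinuous at $\alpha$, apply Lemma 3 to an effective $K\notin\mathcal S_V$. A subsequence of the spaces $\ker(H_n+E_n)$ converges to a subspace of $V\cap\ker(K+PEP)\subsetneq V$. This subspace supports $\lim\rho_n\in F(\alpha)$.

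Conversely, take a sequence of ground spaces as in (b). They support states whose expected values tend to $\alpha$. At these expected values $\rho^*$ has rank less than $m$, so (4) fails. ∎

## 4. Proof of Theorem 2

Write $\mathcal S=\mathcal S_0\oplus\mathcal E$, where $\mathcal S_0=\{A\in\mathcal S:PAP=0\}$. The derivative of $\operatorname{Sch}$ at $H_0$ is $A\mapsto PAP$. Near $H_0$, the solutions of $\Pi\operatorname{Sch}(H)=0$ therefore form an analytic graph
$$H_A=H_0+A+e(A),\qquad A\in\mathcal S_0,\quad e(A)\in\mathcal E,\quad e(A)=O(|A|^2).$$
The obstruction is the power series $\Delta_0(A)=\operatorname{Sch}(H_A)\in N_V$. Its coefficients are computed recursively by linear algebra. It begins
$$\Delta_0(A)=-(1-\Pi)\,PAH_0^+AP+O(|A|^3),$$
where $H_0^+$ is the pseudoinverse.

Suppose $\Delta_0\equiv0$. By (2.1), $H_A\ge0$ has an $m$-dimensional kernel near $V$. So (3.2) holds and $\rho^*$ is continuous at $\alpha$. The required paths are $H(t)=H_{tA}$.

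Otherwise, let $p$ be the lowest nonzero homogeneous term of $\Delta_0$, of degree $q$, and choose $A$ with $p(A)\ne0$. Lemma 1(b) gives
$$t^{-q}H_{tA}\rightsquigarrow p(A)\notin\mathcal S_V\qquad(t\downarrow0),$$
so $\rho^*$ is discontinuous at $\alpha$. A path with tangent $A$ as in the theorem would satisfy $\operatorname{Sch}(H(t))=0$. It would thus lie on the graph, with $\mathcal S_0$-coordinate $tA+O(t^2)$. Its Schur complement would then be $t^qp(A)+O(t^{q+1})\neq0$. So no such path exists.

It remains to bound $q$. Consider $H=H_0+tA+E$ as a function of the $f+2$ complex variables $(t,E)$. The components of $\det(C)\operatorname{Sch}(H)$ are polynomials of degree at most $d-m+1$. Take the $f+1$ components along $\mathcal S_V$, and one component along $N_V$ that does not vanish on $p(A)$. The first $f+1$ define a smooth curve near the origin, on which the last vanishes to order $q$. The origin is thus an isolated common zero of multiplicity $q$. Bézout's inequality gives $q\le(d-m+1)^{f+2}$. ∎

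## 5. Three qubits: proof of Theorem 3

Here $\mathcal S$ is spanned by the Pauli products of weight at most two, and $\dim\mathcal S=37$. Put $\nu=\dim N_V=\dim F(\alpha)$ and call $(m,\nu)$ the *type* of $V$. The type of an arbitrary subspace is defined in the same way. By (3.2), continuity at $\alpha$ is equivalent to
$$\dim\Sigma^0_\varepsilon\ge37-m^2+\nu\quad\text{for all }\varepsilon.\tag{5.1}$$

### 5.1. Time reversal

We use the even–odd decomposition of qubit operators; compare [WHG]. Let $\Theta$ be complex conjugation followed by $(i\sigma_y)^{\otimes3}$. Then $\Theta^2=-1$, and $\Theta$ commutes with the local unitary group $SU(2)^3$. Conjugation by $\Theta$ multiplies a Pauli product by $(-1)^{\text{weight}}$. Hence
$$\mathcal S=\{\text{all even Hermitian matrices}\}\oplus\mathfrak g,$$
where $\mathfrak g$ is the 9-dimensional space of weight-one matrices. All elements of $\mathcal S^\perp$ are odd.

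Below, "invariant" means $\Theta$-invariant. The invariant subspaces of dimension $2j$ form a quaternionic Grassmannian of real dimension $4j(4-j)$. On each of them, the even and odd Hermitian operators have dimensions $e_{2j}=j(2j-1)$ and $j(2j+1)$.

The *core* of $V$ is $W=V\cap\Theta V$. Its dimension $w$ is even, and $w\ge2m-8$. Odd operators have invariant range, so $N_V=N_W$. This space is the orthogonal complement of the compression of $\mathfrak g$ in the odd operators on $W$.

A *GHZ plane* is a local-unitary image of $W_2=\operatorname{span}(|000\rangle,|111\rangle)$. These planes form a 6-dimensional family, and each is annihilated by a 2-dimensional subspace of $\mathfrak g$. We need three observations.

**(Q1)** Up to local unitaries, a nonzero singular $D\in\mathfrak g$ equals $\sum h_i\sigma_z^{(i)}$ with $\sum h_i=0$. Its eigenvalues are $0,0,\pm2h_1,\pm2h_2,\pm2h_3$. So its kernel is either a GHZ plane or, up to local unitaries and permutations,
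$$W_4=\operatorname{span}(|00\rangle,|11\rangle)\otimes\mathbb C^2.$$
The $D$ of the second kind form a 5-dimensional set. The compressions of $\mathfrak g$ to $W_2$ and $W_4$ have dimensions 1 and 4. Hence
$$N_{W_2}=\{z|000\rangle\langle111|+\bar z|111\rangle\langle000|:z\in\mathbb C\},\qquad \dim N_{W_4}=6.$$

**(Q2)** An invariant plane $W$ with $N_W\ne0$ is a GHZ plane.

Indeed, a nonzero element of $N_W$ is a multiple of $\psi\psi^*-(\Theta\psi)(\Theta\psi)^*$ for a unit vector $\psi$. Orthogonality to $\mathfrak g$ says that all one-qubit marginals of $\psi$ are maximally mixed. Every plane in $\mathbb C^2\otimes\mathbb C^2$ contains a product vector. So in suitable local bases $\sqrt2\,\psi=|0\rangle|00\rangle+|1\rangle\phi$. The other two marginals force $\phi\propto|11\rangle$.

**(Q3)** Let $0\le H\in\mathcal S$ have odd part $D$, and let its kernel have dimension $m$ and core $W$. Then $DW=0$. The matrices $0\le H\in\mathcal S$ with the same data $(D,W,m)$ form a manifold of dimension $e_{8-w}-(m-w)^2$.

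Indeed, both $H$ and $\Theta H\Theta^{-1}$ annihilate $W$. So $DW=0$, and $H-D$ is an even operator on $W^\perp$. The space $U=\ker H\ominus W$ satisfies $U\cap\Theta U=0$. Compression maps the even operators on $W^\perp$ onto $\operatorname{Herm}(U)$: an element orthogonal to the image is odd, so it has invariant range inside $U$, so it is zero. Hence the vanishing of the Schur complement on $U$ imposes $(m-w)^2$ independent equations.

### 5.2. Necessity

Consider the nonzero $0\le H\in\mathcal S$ whose kernel has $\nu>0$. By (Q1) and (Q2), they fall into the four classes below. We bound the dimension of each class by adding the dimension of the set of pairs $(D,W)$ to the dimension in (Q3).

| Class | Type | Dimension at most | $37-m^2+\nu$ |
|---|---|---|---|
| $w=2$ | $m\le5,\ \nu=2$ | $8+15-(m-2)^2$ | $39-m^2$ |
| $w=4,\ D\ne0$ | $m\le6,\ \nu=6$ | $5+6-(m-4)^2$ | $43-m^2$ |
| $w=4,\ D=0$ | $m=4,\ \nu\ge1$ | $16+6$ | $21+\nu$ |
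| $w=6,\ D=0$ | $m=6,\ \nu\ge21-9$ | $12+1$ | $1+\nu$ |

Suppose $\rho^*$ is continuous at $\alpha$, with $\nu>0$ and $m<8$. By (5.1) and Lemma 4, the matrices whose kernel has type $(m,\nu)$ form a set of dimension at least $37-m^2+\nu$. In the four rows this is possible only for the types $(5,2)$, $(6,6)$, $(4,1)$ and $(6,12)$, respectively.

### 5.3. Sufficiency

If $\nu=0$, then $F(\alpha)$ is a point and continuity follows from compactness. Type $(8,27)$ means $\alpha\in\operatorname{ri}L$.

**Types $(4,1)$ and $(6,12)$.** A core of dimension 2 has $\nu\in\{0,2\}$, and a core of dimension 4 has $\nu\le10$. So $V$ is invariant in both cases. The even positive semidefinite matrices with kernel near $V$ form sets of dimensions 22 and 13, respectively. Thus (5.1) holds.

**Type $(6,6)$.** By (F4), $V\subset\ker H$ for some nonzero $0\le H\in\mathcal S$. The table shows that $V=\ker H$ and that $H$ belongs to the second row. By (Q3), $H$ lies on a 2-dimensional manifold of such matrices with fixed odd part. Local unitaries and positive scalings move the odd part through a 5-dimensional set. This gives a 7-dimensional family near $H$, so (5.1) holds.

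**Type $(5,2)$.** We verify condition (3). Suppose some effective $K$ lies outside $\mathcal S_V$. By scaling, we may assume $|K|<b$. Take a sequence in $\mathcal S$ with limit $K$ and add the corrections $E(\cdot)$ of Section 3.3. By (3.3), we obtain $H_n\in\mathcal S$ with
$$X_n\to0,\qquad Z_n:=\operatorname{Sch}(H_n)\in N_V,\qquad Z_n\to Z\ne0.$$
The spaces $V_n=\ker(H_n-Z_n)$ have dimension 5 and converge to $V$. The odd part of $H_n-Z_n$ is $O_n=D_n-Z_n$, with $D_n\in\mathfrak g$. It annihilates the core of $V_n$, which contains an invariant plane $U_n$. Pass to a subsequence with $U_n\to U\subset W$.

*Claim: $U$ is a GHZ plane.* If $w=2$, this is (Q2). So let $w=4$, and pass to a subsequence with $O_n/|O_n|\to O$. Then $OU=0$.

The matrix $H_n-Z_n$ annihilates $V_n$, and its $\Theta$-conjugate annihilates $\Theta V_n$. Hence $O_nV_n\perp\Theta V_n$, so $O$ compresses to zero on $W$. In particular $O\perp N_W$. Since $O\in\mathfrak g\oplus N_W$, we get $O\in\mathfrak g$. Because $\nu=2$, compression of $\mathfrak g$ to $W$ has rank 8. So $O$ spans the kernel of this compression map.

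Let $V'=V+\Theta V$, which has dimension 6, and let $x$ be a unit vector in $V'\ominus V$. By (F4), some element of $\mathcal S$ compresses to $xx^*$ on $V'$. Its odd part lies in $\mathfrak g$ and compresses to
$$\tfrac12\bigl(xx^*-(\Theta x)(\Theta x)^*\bigr).$$
This operator on $V'$ has rank 2 and kernel $W$. The odd part is therefore a nonzero multiple of $O$.

Suppose $\dim\ker O=4$. The invariant space $V'\cap\ker O$ has dimension 2 or 4. In the first case $V'+\ker O=\mathbb C^8$, so the compression of $O$ to $V'$ has rank 4. In the second case $\ker O=W$, so $\nu=6$. Both are impossible. By (Q1), $\ker O=U$ is a GHZ plane, which proves the claim.

We may now assume $U=W_2$. Comparing dimensions gives $N_V=N_{W_2}$. So $Z=z|000\rangle\langle111|+\bar z|111\rangle\langle000|$ with $z\ne0$.

Cayley's hyperdeterminant $\operatorname{Det}$ is an $SL_2(\mathbb C)^3$-invariant polynomial on $\mathbb C^8$. It takes the value $s^2t^2$ at $\psi=s|000\rangle+t|111\rangle$. Choose $\psi_n\in U_n$ tending to $\psi$. Since $Z_n\psi_n=D_n\psi_n$, invariance gives $d\operatorname{Det}_{\psi_n}(Z_n\psi_n)=0$. In the limit,
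$$0=d\operatorname{Det}_\psi(Z\psi)=2st\,(zt^2+\bar zs^2)\qquad\text{for all }s,t\in\mathbb C.$$
Hence $z=0$, a contradiction. ∎

**Examples.** Let $q_1,q_2,q_3$ be the computational-basis bits. The three constraints
$$q_1=q_2\le q_3,\qquad q_1\le q_2\le q_3,\qquad q_1=q_2$$
define two-local ground spaces of types $(3,2)$, $(4,2)$ and $(4,6)$. So $\rho^*$ is discontinuous throughout the relative interiors of the corresponding faces. The known GHZ discontinuities have type $(2,2)$.

Theorem 3 also applies to the irreducible three-party correlation $S(\rho^*(\pi\rho))-S(\rho)$. This function is continuous at every state of $F(\alpha)$ exactly when $\rho^*$ is continuous at $\alpha$. For the nontrivial direction, note that it vanishes on the image of $\rho^*$ and is positive elsewhere.

## 6. Proof of Theorem 4

We may assume $\ell\ge1$, since $\rho^*$ is analytic on $\operatorname{ri}L$ [Wi]. The chain defining $\ell$ exists by (F4). Put $\sigma=\rho^*(\alpha)$, $\eta=|\beta-\alpha|$ and $\delta=\eta^{2^{-\ell}}$.

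We begin with Sturm's error-bound argument [St]. For $\omega\in F(\beta)$ let $p_j=\operatorname{tr}(I-P_j)\omega$, where $P_j$ projects onto $V_j$. Positivity gives $\omega-P_j\omega P_j=O(\sqrt{p_j})$. An element of $\mathcal S$ whose compression defines $V_j$ has expectation $O(\eta)$ in $\omega$. Hence $p_j=O(\eta+\sqrt{p_{j-1}})$, with $p_0=0$. Uniformly in $\omega\in F(\beta)$, this yields
$$\operatorname{tr}(I-P)\omega=O(\delta^2),\qquad\operatorname{dist}(\omega-\sigma,N_V)=O(\delta).\tag{6.1}$$

Suppose the theorem fails. Then there are $\beta_n\to\alpha$ such that $\rho_n=\rho^*(\beta_n)$ and $t_n=|\rho_n-\sigma|$ satisfy $t_n\to0$ and $\delta_n/t_n\to0$. By (6.1), we may assume $(\rho_n-\sigma)/t_n\to Z\in N_V$ with $|Z|=1$. For small $c>0$ we have $\sigma-cZ\in F(\alpha)$. By condition (7), there are $\omega_n\in F(\beta_n)$ tending to $\sigma-cZ$.

Let $g$ be a smooth function that vanishes near 0 and equals $-\log$ near the positive spectrum of $\sigma$. On the range of $\rho_n$, write $-\log\rho_n=g(\rho_n)+Q_n$. For large $n$ we have $Q_n\ge0$. The $d-m$ smallest eigenvalues of $\rho_n$ are $O(\delta_n^2)$ by (6.1), so $\langle\rho_n,Q_n\rangle=O(\delta_n)$.

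By (F2) at $\beta_n$, we have $\langle\omega_n-\rho_n,\log\rho_n\rangle=0$. Therefore
$$\langle\omega_n-\rho_n,g(\rho_n)\rangle\le O(\delta_n).$$
Since $g(\sigma)=K_\alpha\in\mathcal S_V$, (6.1) also gives $\langle\omega_n-\rho_n,g(\sigma)\rangle=O(\delta_n)$. Subtract, divide by $t_n$, and pass to the limit:
$$c\,\langle Z,\,d\log_\sigma(Z)\rangle\le0.$$
Here the derivative of the logarithm is taken on $V$. It is positive definite, because the divided differences of $\log$ are positive. This is a contradiction. ∎

## 7. Proof of Theorem 5

We use rank reduction in the style of Barvinok and Pataki [P]. Let $r\le2k$.

Suppose $\Phi_k$ is open at every preimage of $\alpha$. An extreme point of $F(\alpha)$ with range $U$ has $N_U=0$. So $(\dim U)^2\le r+1<(k+1)^2$, and the point has the form $YY^*$ with $Y\in\mathbb C^{d\times k}$. Its distance to $F(\beta)$ therefore tends to zero as $\beta\to\alpha$. Taking convex combinations gives condition (7).

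Conversely, assume (7) and let $\Phi_k(Y_0)=\alpha$. For $\beta\in L$, maximize $\operatorname{Re}\operatorname{tr}Y_0^*Y$ on the compact convex set
$$\mathcal C_\beta=\{(Y,\rho):\rho\in F(\beta),\ \rho\ge YY^*\}.$$
Write $Y_0=(Y_0Y_0^*)^{1/2}Q$ with $Q$ a partial isometry. As $\beta\to\alpha$, condition (7) provides $\rho\in F(\beta)$ tending to $Y_0Y_0^*$, and $(\rho^{1/2}Q,\rho)\in\mathcal C_\beta$. So the maximum tends to 1. Since $|Y|\le1$, all maximizing $Y$ tend to $Y_0$. It remains to find a maximizer with $\rho=YY^*$.

Take a maximizer that is an extreme point of $\mathcal C_\beta$, and suppose $\rho\ge YY^*+zz^*$ with $z\ne0$. For $(u,t)\in\mathbb C^k\times\mathbb R$, put
$$\Lambda(u,t)=Yuz^*+zu^*Y^*+tzz^*.$$
If $\pi\Lambda(u,t)=0$, then $(Y\pm\epsilon zu^*,\ \rho\pm\epsilon\Lambda(u,t))\in\mathcal C_\beta$ for small $\epsilon$. Extremality forces $(u,t)=0$. So $\pi\Lambda$ is injective, and it is onto $\mathcal S$ because $2k+1\ge r+1$.

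Consequently $(Y',z')\mapsto\pi(Y'Y'^*+z'z'^*)$ is a submersion at $(Y,z)$. This point maximizes $\operatorname{Re}\operatorname{tr}Y_0^*Y'$ on its level set, since the remainder $\rho-YY^*-zz^*$ can be added to any competitor. Lagrange multipliers give $H\in\mathcal S$ with $HY=Y_0$ and $Hz=0$. Then $H$ is orthogonal to the image of $\pi\Lambda$. So $H=0$ and $Y_0=0$, a contradiction.

For sharpness, take $d=k+2$ and the $2k+1$ observables measuring
$$\operatorname{Re}\rho_{i,k+1},\quad\operatorname{Im}\rho_{i,k+1}\quad(1\le i\le k),\qquad\rho_{k+2,k+2}-\rho_{k+1,k+1}.$$
The point $\alpha=\pi(I/d)$ lies in $\operatorname{ri}L$, so $\rho^*$ is continuous there. Let $Y_0$ have upper block $I_k/\sqrt k$ and two zero rows. Then $\Phi_k(Y_0)=\alpha$.

Near $Y_0$ the upper block is invertible. If the first $2k$ expected values vanish, then row $k+1$ vanishes, so the last expected value is nonnegative. Hence $\Phi_k$ is not open at $Y_0$. ∎
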